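\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\heat}{(\partial_t-\Delta)}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Convergence of the conical K\"ahler-Ricci flow]{A short proof of the convergence of the conical K\"ahler-Ricci flow on Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Conical K\"ahler-Ricci flow, twisted K\"ahler-Ricci flow, conical K\"ahler-Einstein metric, maximum principle.}
\thanks{Mathematics Subject Classification: 53C55, 32W20.}

\begin{abstract}
Liu and Zhang constructed the conical K\"ahler-Ricci flow on a Fano manifold as a limit of twisted flows, and showed that it converges whenever a conical K\"ahler-Einstein metric exists. We give a short proof of their theorem, based on two applications of the maximum principle. The first bounds the volume form at time $t+1$ by the potential at time $t$, and takes the place of Perelman's estimates. The second gives the Laplacian estimate from the Bochner formula for holomorphic coordinate functions, without computing the curvature of the approximating cone metrics.
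\end{abstract}

\maketitle

\section{Introduction}

One way to find a K\"ahler-Einstein metric on a Fano manifold is to follow the K\"ahler-Ricci flow. H.D. Cao \cite{Cao} showed that the flow exists for all time. By the work of G. Perelman and of G. Tian and X.H. Zhu \cite{TZ}, it converges as soon as such a metric exists. Metrics with cone singularities along a divisor became central to the subject through S. Donaldson's program \cite{Do} and the solution of the Yau-Tian-Donaldson conjecture \cite{CDS,Ti}. This paper concerns the flow of such metrics.

Let $M$ be a Fano manifold of dimension $n$, let $D\in|-K_M|$ be a smooth divisor, and let $0<\beta<1$. Fix a K\"ahler metric $\omega_0\in2\pi c_1(M)$, a Hermitian metric on $-K_M$ with curvature $\omega_0$, and a section $s$ defining $D$. We normalize the current of integration by $\ddb\log|s|^2=[D]-\omega_0$. Fix $k>0$ with $k\beta\sup|s|^{2\beta}<1$, and put
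\[
\omega^*=\omega_0+k\ddb|s|^{2\beta}.
\]
This is a K\"ahler metric on $M\setminus D$, equivalent near $D$ to the model cone of angle $2\pi\beta$. A closed positive current $\omega\in2\pi c_1(M)$ is a \emph{conical K\"ahler metric} if it is smooth on $M\setminus D$ and $C^{-1}\omega^*\le\omega\le C\omega^*$ for some $C$. It is \emph{K\"ahler-Einstein} if $\Ric(\omega)=\beta\omega+(1-\beta)[D]$ as currents. The conical K\"ahler-Ricci flow is
\begin{equation}\label{CKRF}
\partial_t\omega=-\Ric(\omega)+\beta\omega+(1-\beta)[D],\qquad \omega(0)=\omega^*.
\end{equation}
It was studied by X.X. Chen and Y.Q. Wang \cite{CW}, and by smooth approximation in \cite{Wa,LZ}.

To approximate \eqref{CKRF}, let $0<\e\le1$ and set, following \cite{CGP},
\[
\chi_\e=\beta\int_0^{|s|^2}\frac{(\e^2+r)^\beta-\e^{2\beta}}{r}\,dr,\qquad
\omega_\e=\omega_0+k\ddb\chi_\e .
\]
The factor in front of the integral is chosen so that $\chi_\e\to|s|^{2\beta}$, uniformly on $M$ and smoothly off $D$. With $\theta_\e=(1-\beta)(\omega_0+\ddb\log(\e^2+|s|^2))$, the twisted K\"ahler-Ricci flow
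\begin{equation}\label{TKRF}
\partial_t\omega=-\Ric(\omega)+\beta\omega+\theta_\e,\qquad\omega(0)=\omega_\e,
\end{equation}
has a smooth solution for all $t\ge0$ by Cao's argument. We prove the following theorem of J.W. Liu and X. Zhang \cite[Theorem 1.1]{LZ}.

\begin{thm}\label{main}
\textup{(1)} Along a sequence $\e_i\to0$, the solutions of \eqref{TKRF} converge to a solution $\omega(t)=\omega_0+\ddb\phi(t)$ of \eqref{CKRF}, in $C^\infty_{loc}((M\setminus D)\times[0,\infty))$ and as currents on $M\times[0,\infty)$. Each $\omega(t)$ is a conical K\"ahler metric, and $\phi(t)$ is H\"older continuous on $(M,\omega_0)$.

\textup{(2)} If a conical K\"ahler-Einstein metric with angle $2\pi\beta$ along $D$ exists, then $\omega(t)$ converges to such a metric as $t\to\infty$, in $C^\infty_{loc}(M\setminus D)$ and as currents on $M$.
\end{thm}

In \cite{LZ}, part (2) rests on Perelman's estimates and a Sobolev inequality, both proved uniformly in $\e$. For the smooth flow, B. Guo, D.H. Phong and J. Sturm \cite{GPS} gave a short proof which combines Perelman's estimates with Skoda's and Ko\l odziej's theorems. The last two had been used in a similar way for the Ricci iteration in \cite{BBEGZ}, where only weak convergence is obtained for the flow. Recently N. Klemyatin \cite{Kl} proved smooth convergence without assuming Perelman's estimates, for a fixed smooth twisting form. He uses an Alexandrov-Bakelman-Pucci argument, a gradient estimate and a diameter bound.

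We follow the scheme of \cite{BBEGZ,GPS}, but feed it with the inequality
\[
\omega(t+1)^n\le Ce^{-p(\phi(t)-\sup\phi(t))}\,|s|^{2\beta-2}\omega_0^n,\qquad p=\frac{\beta}{1-e^{-\beta}} .
\]
This is a form of a known short-time smoothing estimate; see \cite{ST,GZ,DL}, and \cite{LZZ} for the conical case. The point here is that its constant does not depend on the starting time, so that it also controls the flow at infinity. No bound on the scalar curvature, the diameter or the Sobolev constant is needed.

The second simplification is in the Laplacian estimate. In \cite{LZ} it follows H. Guenancia and M. P\u aun \cite{GP}, and requires a careful study of the unbounded curvature of $\omega_\e$. The Chern-Lu approach of \cite{JMR} requires an upper bound for the curvature of the cone metric. We use the Chern-Lu argument for one coordinate function at a time. The only singular term that appears is then cancelled by $\theta_\e$.

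Besides interior parabolic regularity, we quote three static results, stated in section 4. They are Ko\l odziej's estimate, the uniform Skoda theorem, and the properness and uniqueness theorem for conical K\"ahler-Einstein metrics. Versions of the first and the third are also quoted in \cite{LZ}.

In section 2 we prove the estimates for the twisted flows, and in section 3 we pass to the limit. Section 4 contains the $C^0$ estimate and section 5 the convergence. When $n=1$, the divisor consists of two points, and properness and uniqueness hold only modulo $\mathbb C^*$. The argument of \cite{LZ} does not reach this case. We supply the two missing steps in the appendix, which is not needed for $n\ge2$.

\section{The estimates for the twisted K\"ahler-Ricci flows}

Constants $C$ are independent of $\e$ and of time. We write
\[
q=\e^2+|s|^2,\qquad \omega_\phi=\omega_0+\ddb\phi,\qquad
\sigma=|s|^2\sqrt{-1}\,\partial\log|s|^2\wedge\bar\partial\log|s|^2 .
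\]
The form $\sigma$ is smooth and semipositive. For a function $f$ of $r=|s|^2$ we have $\ddb f=(rf')'\sigma-rf'\omega_0$, and therefore
\begin{equation}\label{forms}
\omega_\e=\big(1-k\beta(q^\beta-\e^{2\beta})\big)\omega_0+k\beta^2q^{\beta-1}\sigma,\qquad
\theta_\e=(1-\beta)\Big(\frac{\e^2}{q}\omega_0+\frac{\e^2}{q^2}\sigma\Big)\ge0 .
\end{equation}

Cover $M$ by finitely many coordinate polydiscs $U_a$, each relatively compact in a larger chart which either misses $D$ or has $D=\{z^n=0\}$. In a chart of the second kind, $|s|^2=e^{h}|z^n|^2$ with $h$ smooth, and
\begin{equation}\label{sigma}
\sigma=e^h\sqrt{-1}\,(dz^n+z^n\partial h)\wedge\overline{(dz^n+z^n\partial h)} .
\end{equation}
Put $w_{a,n}=q^{\beta-1}$ in these charts, and $w_{a,j}=1$ in all other cases. Since $0\le q^\beta-\e^{2\beta}\le|s|^{2\beta}$ and $q^{\beta-1}|s|^2\le C$, we get
\begin{equation}\label{model}
C^{-1}\omega_\e\le\sum_jw_{a,j}\sqrt{-1}\,dz^j\wedge d\bar z^j\le C\omega_\e\qquad\text{on }U_a .
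\end{equation}

Let $\Omega$ be a smooth volume form with $\Ric(\Omega)=\omega_0$, and let $\mu_\e=q^{\beta-1}\Omega$. Then $\Ric(\mu_\e)=\beta\omega_0+\theta_\e$, and \eqref{model} gives $C^{-1}\mu_\e\le\omega_\e^n\le C\mu_\e$. The solution of \eqref{TKRF} is $\omega_{\phi_\e}$, where $\phi_\e$ solves
\begin{equation}\label{MA}
\dot\psi=\log\frac{\omega_\psi^n}{\mu_\e}+\beta\psi
\end{equation}
with initial value $k\chi_\e$. Adding a multiple of $e^{\beta t}$ to a solution of \eqref{MA} gives another solution with the same metric. So for each $\tau\ge0$ we may restart the flow as
\[
\phi_\e^\tau(t)=\phi_\e(\tau+t)-e^{\beta t}\sup_M\phi_\e(\tau).
\]
This solves \eqref{MA} and has $\sup_M\phi^\tau_\e(0)=0$. Below, $\Delta=\tr_\omega\ddb$ is the Laplacian of the evolving metric $\omega$.

\begin{lem}\label{rough}
Every smooth solution $\psi$ of \eqref{MA} satisfies
\[
e^{\beta t}\big(\inf_M\psi(0)-C\big)\le\psi(t)\le e^{\beta t}\big(\sup_M\psi(0)+C\big).
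\]
Moreover, $|\phi_\e|+|\dot\phi_\e|\le Ce^{\beta t}$.
\end{lem}

\begin{proof}
The function $v=\psi-k\chi_\e$ satisfies $|\dot v-\beta v-\log(\omega_\psi^n/\omega_\e^n)|\le C$. The logarithm is nonpositive at a spatial maximum of $v$ and nonnegative at a spatial minimum. This gives the bounds for $\psi$, and so for $\phi_\e$. Finally, $\dot\phi_\e(0)$ is uniformly bounded and $\heat\dot\phi_\e=\beta\dot\phi_\e$.
\end{proof}

\begin{pro}\label{volume}
Let $p=\beta/(1-e^{-\beta})$. For every $\tau\ge0$,
\[
\omega_{\phi_\e(\tau+1)}^n\le Ce^{-p(\phi_\e(\tau)-\sup\phi_\e(\tau))}\mu_\e .
\]
\end{pro}

\begin{proof}
Let $\psi=\phi_\e^\tau$, $b(t)=(1-e^{-\beta t})/\beta$ and $H=b\dot\psi-\psi+\psi(0)-nt$. Since $b'+\beta b=1$, we have $\heat(b\dot\psi)=\dot\psi$. Hence
\[
\heat H=\Delta(\psi-\psi(0))-n=-\tr_{\omega_\psi}\omega_{\psi(0)}<0 .
\]
As $H(0)=0$, it follows that $H\le0$. At $t=1$, where $b=1/p$, this reads
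\[
\log\frac{\omega_{\psi(1)}^n}{\mu_\e}=\dot\psi(1)-\beta\psi(1)\le p\big(e^{-\beta}\psi(1)-\psi(0)+n\big).
\]
By Lemma \ref{rough}, $\psi(1)\le C$.
\end{proof}

Next we show that a bound on the oscillation of the potential controls the metric.

\begin{pro}\label{laplace}
Suppose that $\osc_M\phi_\e(t)\le K$ for $0\le t\le T$. Then
\[
A^{-1}\omega_\e\le\omega_{\phi_\e}\le A\omega_\e\qquad\text{on }M\times[0,T],
\]
where $A$ depends on $K$, but not on $\e$ or $T$.
\end{pro}

\begin{proof}
Constants may now depend on $K$. Write $\omega=\omega_{\phi_\e}$ and $Q=\tr_\omega\omega_\e$. Lemma \ref{rough} for $t\le1$ and Proposition \ref{volume} for $t\ge1$ give
\begin{equation}\label{upper}
\omega^n\le C\mu_\e\le C\omega_\e^n .
\end{equation}
It is therefore enough to prove $Q\le C$. Note that $\tr_\omega\omega_0\le CQ$.

\emph{Step 1.} Let $c(t)$ be the mean of $\phi_\e(t)$ with respect to $\omega_0^n$, and let $v=\phi_\e-c-k\chi_\e$. Then $|v|\le C$. By \eqref{MA} and \eqref{upper} we have $\dot c\le\beta c+C$, so
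\[
\dot v\ge\log(\omega^n/\omega_\e^n)-C\ge-n\log Q-C
\]
by the arithmetic-geometric mean inequality. Since $\Delta v=n-Q$, we obtain
\begin{equation}\label{v}
\heat v\ge\tfrac12Q-C .
\end{equation}

\emph{Step 2.} On $U_a$ put $P_{a,j}=w_{a,j}|dz^j|^2_\omega$. We claim that
\begin{equation}\label{P}
\heat\log P_{a,j}\le CQ .
\end{equation}
At a given point, choose an $\omega$-unitary frame $e_1,\dots,e_n$ such that $e_1,\dots,e_{n-1}$ span $\ker dz^j$. Because $z^j$ is holomorphic, the Bochner formula reads
\[
\Delta|dz^j|^2=|\nabla dz^j|^2+\Ric(e_n,\bar e_n)\,|dz^j|^2 .
\]
By the Cauchy-Schwarz inequality, $\Delta\log|dz^j|^2\ge\Ric(e_n,\bar e_n)$. On the other hand, \eqref{TKRF} gives $\partial_t\log|dz^j|^2=\Ric(e_n,\bar e_n)-\beta-\theta_\e(e_n,\bar e_n)$. Thus
\[
\heat\log|dz^j|^2\le-\theta_\e(e_n,\bar e_n)\le0,
\]
which proves \eqref{P} when $w_{a,j}=1$.

In the remaining case $j=n$, and $-\Delta\log w_{a,n}=(1-\beta)\Delta\log q\le\tr_\omega\theta_\e$. Adding the two inequalities, the normal component of $\theta_\e$ cancels:
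\[
\heat\log P_{a,n}\le\sum_{i<n}\theta_\e(e_i,\bar e_i).
\]
On $\ker dz^n$ we have $\sigma\le C|s|^2\omega_0$ by \eqref{sigma}. Hence $\theta_\e\le C\omega_0$ there, by \eqref{forms} and $\e^2|s|^2\le q^2$. So the sum is at most $C\tr_\omega\omega_0$, and \eqref{P} follows.

\emph{Step 3.} Choose $\eta_a\in C_c^\infty(U_a)$ with $0\le\eta_a\le1$, such that the sets $\{\eta_a=1\}$ cover $M$. Let $P=\max_{a,j}\eta_aP_{a,j}$. By \eqref{model},
\begin{equation}\label{PQ}
C^{-1}Q\le P\le CQ\ \text{ on }M,\qquad P_{a,j}\le CQ\ \text{ on }U_a .
\end{equation}
For a constant $B$ to be chosen, let $(x_0,t_0)$ be a maximum point of $\log P-Bv$ on $M\times[0,T]$. If $t_0=0$, then $Q(x_0,t_0)=n$. If $t_0>0$, choose $(a,j)$ with $P=\eta_aP_{a,j}$ at $(x_0,t_0)$. By \eqref{PQ} we have $\eta_a(x_0)\ge C^{-1}$, so $-\Delta\log\eta_a\le C\tr_\omega\omega_0\le CQ$ at this point. The smooth function $\log(\eta_aP_{a,j})-Bv$ also attains its maximum there. Hence \eqref{v} and \eqref{P} give
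\[
0\le C_1Q-B\big(\tfrac12Q-C\big)\qquad\text{at }(x_0,t_0),
\]
with $C_1$ independent of $B$. Taking $B=2C_1+2$ bounds $Q(x_0,t_0)$. Since $v$ is bounded, \eqref{PQ} then bounds $P$ and $Q$ everywhere.
\end{proof}

For higher derivatives we use the interior Evans-Krylov and Schauder estimates \cite[Theorem 4.1.4]{BG}. Let $B\subset\mathbb C^n$ be a ball, and let $u,f$ be smooth on $\bar B\times[t_1,t_2]$, with
\begin{equation}\label{local}
\dot u=\log\det(u_{i\bar j})+\beta u+f,\qquad |u|+|\dot u|\le L,\qquad L^{-1}I\le(u_{i\bar j})\le LI .
\end{equation}
Then the $C^m$ norm of $u$ on a compact subset of $B\times(t_1,t_2]$ is bounded in terms of $L$ and the $C^l$ norm of $f$, for some $l=l(m)$. The term $\beta u$ does not appear in \cite{BG}; it is removed by passing to the function $e^{-\beta t}u$ and the time $(1-e^{-\beta t})/\beta$.

\begin{pro}\label{higher}
There is $\alpha>0$ with the following property. Suppose that $T\ge2$ and $\osc_M\phi_\e(t)\le K$ for $0\le t\le T$. Then the functions $\phi_\e^\tau$, $0\le\tau\le T-1$, are bounded in $C^\alpha(M\times[0,1])$, and in $C^m(M'\times[0,1])$ for every $m$ and every compact $M'\subset M\setminus D$. The bounds are independent of $\e$, $\tau$ and $T$.
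\end{pro}

\begin{proof}
By Lemma \ref{rough}, Proposition \ref{laplace} and \eqref{MA}, both $\phi_\e^\tau$ and $\dot\phi_\e^\tau$ are bounded for $0\le t\le\min(2,T-\tau)$.

In a chart meeting $D$, consider the complex lines parallel to $\partial_n$ or to $\partial_j+\partial_n$, $j<n$. On each of them the Euclidean Laplacian of $\phi^\tau_\e(t)$ is bounded in absolute value by $C|z^n|^{2\beta-2}$, which lies in $L^r$ for some $r\in(1,2)$. The $W^{2,r}$ estimate in the plane gives a uniform H\"older bound along these lines. Their directions form a basis, so we get a H\"older bound near $D$. The same argument applies away from $D$, where the Laplacian is bounded.

For $0\le\tau-\tau'\le1$, the function $\phi_\e^\tau$ is a time translate of $\phi_\e^{\tau'}$ minus a bounded multiple of $e^{\beta t}$. So it remains to bound $\phi_\e^{\tau'}$ in $C^m(M'\times[1,2])$ for $\tau'\le T-2$, and $\phi^0_\e$ in $C^m(M'\times[0,2])$. On a ball away from $D$, adding a local potential of $\omega_0$ to $\phi_\e^{\tau'}$ gives a solution $u$ of \eqref{local}, with $L$ and all derivatives of $f$ uniformly bounded. This proves the first bound.

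When $\tau'=0$, the equation expresses all derivatives of $u$ at $t=0$ in terms of $u(0)$ and $f$, so these are uniformly bounded. Let $u_1$ be the Taylor polynomial of $u$ in $t$ of degree $l+2$, and let $\tilde u$ be any smooth extension of $u$ to negative times. For $t\le0$ define $u=u_1+\zeta(t/\delta)(\tilde u-u_1)$, where $\zeta$ is a cut-off function equal to $1$ near $0$. If $\delta=\delta(\e)$ is small, this smooth extension is uniformly bounded in $C^{l+2}$ for $-1\le t\le0$. On a uniform interval $[t_1,2]$ with $t_1<0$, it therefore satisfies \eqref{local} with a larger $L$ and a new $f$ which is uniformly bounded in $C^l$. The interior estimate now gives the second bound.
\end{proof}

\section{The conical flow as a limit of twisted flows}

\begin{proof}[Proof of Theorem \ref{main} (1)]
By Lemma \ref{rough}, Propositions \ref{laplace} and \ref{higher} apply on every interval $[0,T]$, with $K=Ce^{\beta T}$. By the Arzel\`a-Ascoli theorem and a diagonal argument, there are $\e_i\to0$ and $\phi$ such that
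\begin{equation}\label{conv}
\phi_{\e_i}\to\phi\quad\text{in }C^0_{loc}(M\times[0,\infty))\text{ and in }C^\infty_{loc}((M\setminus D)\times[0,\infty)).
\end{equation}
In particular $\omega_{\phi_{\e_i}}\to\omega=\omega_\phi$ as currents. The estimates pass to the limit. Thus $\phi(t)$ is H\"older continuous, $\omega(t)$ is a conical K\"ahler metric, and $\omega(0)=\omega^*$.

Let $\mu=|s|^{2\beta-2}\Omega$. On $M\setminus D$ we have $\dot\phi=\log(\omega^n/\mu)+\beta\phi$. All three terms are bounded on finite time intervals, so the equation holds on $M$ in the sense of distributions. For any conical K\"ahler metric $\omega$, the Poincar\'e-Lelong formula gives
\begin{equation}\label{PL}
\ddb\log\frac{\omega^n}{\mu}=-\Ric(\omega)+\beta\omega_0+(1-\beta)[D].
\end{equation}
Applying $\ddb$ to the equation for $\phi$ therefore yields \eqref{CKRF}.
\end{proof}

\section{The $C^0$ estimate for the potential}

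Let $V=\int_M\omega_0^n$. For a continuous $\omega_0$-plurisubharmonic function $\psi$, the Monge-Amp\`ere energy, Aubin's functional and Ding's functional are
\begin{gather*}
E(\psi)=\frac1{(n+1)V}\sum_{j=0}^n\int_M\psi\,\omega_\psi^j\wedge\omega_0^{n-j},\qquad
J(\omega_\psi)=\frac1V\int_M\psi\,\omega_0^n-E(\psi),\\
F(\psi)=-E(\psi)-\frac1\beta\log\int_Me^{-\beta\psi}\mu .
\end{gather*}
They are Lipschitz for the supremum norm. The differential of $E$ at a smooth potential $\psi$ is $\omega_\psi^n/V$. We recall three known results about such functions $\psi$.

\begin{thm}[Ko\l odziej \cite{Ko}]\label{kol}
If $\omega_\psi^n=f\omega_0^n$ with $\|f\|_{L^r}\le K$ and $r>1$, then $\osc_M\psi\le C(K,r)$.
\end{thm}

\begin{thm}[Skoda, Zeriahi \cite{Ze}; see {\cite[Proposition 1.4 and \S1.4]{BBEGZ}}]\label{skoda}
If $J(\omega_\psi)\le K$, then $\int_Me^{-r(\psi-\sup\psi)}\omega_0^n\le C(K,r)$ for every $r>0$.
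\end{thm}

Let $G$ be the identity component of the group of automorphisms of $M$ preserving $D$. It is trivial when $n\ge2$ \cite[\S2]{SW}.

\begin{thm}[Berndtsson \cite{Be}; Darvas-Rubinstein {\cite[Theorem 2.12]{DR}}]\label{proper}
Suppose that a conical K\"ahler-Einstein metric exists. Then $G$ acts transitively on the set of these metrics, and there are $\delta,C>0$ such that, for all $\psi$,
\[
F(\psi)\ge\delta\inf_{g\in G}J(g^*\omega_\psi)-C .
\]
\end{thm}

The usual definitions of a conical K\"ahler-Einstein metric agree by \cite{JMR,GP}, and the inequality passes from conical potentials to continuous ones by uniform approximation. For $n\ge2$, properness goes back to \cite{LS,SW}.

Given the potential $\psi$ of a conical metric, define $\rho_\psi$ on $M\setminus D$ and $Y(\psi)$ by
\[
\frac{\omega_\psi^n}{V}=e^{\rho_\psi}\frac{e^{-\beta\psi}\mu}{\int_Me^{-\beta\psi}\mu},\qquad
Y(\psi)=\frac1V\int_{M\setminus D}\rho_\psi(1-e^{-\rho_\psi})\,\omega_\psi^n .
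\]
The integrand is nonnegative and vanishes only where $\rho_\psi=0$. None of $F$, $\rho_\psi$, $Y$ changes when a constant is added to $\psi$.

\begin{lem}\label{ding}
For every $T\ge0$ we have $F(\phi(T))+\int_0^TY(\phi(t))\,dt\le F(\phi(0))$.
\end{lem}

\begin{proof}
Define $F_\e$, $\rho_\e$ and $Y_\e$ along $\phi_\e$ in the same way, with $\mu_\e$ in place of $\mu$. By \eqref{MA}, $\dot\phi_\e-\rho_\e$ depends only on $t$. Both $\omega_{\phi_\e}^n/V$ and $e^{-\rho_\e}\omega_{\phi_\e}^n/V$ are probability measures, so
\[
\frac d{dt}F_\e(\phi_\e)=-\frac1V\int_M\dot\phi_\e\,(1-e^{-\rho_\e})\,\omega_{\phi_\e}^n=-Y_\e(\phi_\e).
\]
Integrate over $[0,T]$ and let $\e=\e_i\to0$, using \eqref{conv}, $\mu_\e\nearrow\mu$ and Fatou's lemma.
\end{proof}

\begin{pro}\label{C0}
If a conical K\"ahler-Einstein metric exists, then $\osc_M\phi(t)\le C$ for all $t\ge0$.
\end{pro}

\begin{proof}
Lemma \ref{ding} and Theorem \ref{proper} give $\inf_{g\in G}J(g^*\omega(t))\le C$. For $n\ge2$ this says
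\begin{equation}\label{J}
J(\omega(t))\le C .
\end{equation}
For $n=1$, \eqref{J} is deduced in the appendix. Passing to the limit in Proposition \ref{volume}, we have
\[
\omega(t+1)^n\le Ce^{-p(\phi(t)-\sup\phi(t))}|s|^{2\beta-2}\omega_0^n .
\]
This holds on all of $M$, since the Monge-Amp\`ere measure of a bounded potential does not charge $D$. By \eqref{J} and Theorem \ref{skoda}, the exponential factor is bounded in every $L^r$, $r<\infty$, uniformly in $t$. Also $|s|^{2\beta-2}\in L^r$ for $r<1/(1-\beta)$. By H\"older's inequality, the density of $\omega(t+1)^n$ is uniformly bounded in $L^r$ for some $r>1$. Theorem \ref{kol} now bounds $\osc_M\phi(t+1)$, and Lemma \ref{rough} covers the interval $[0,1]$.
\end{proof}

\section{The convergence of the conical flow}

\begin{proof}[Proof of Theorem \ref{main} (2)]
By Proposition \ref{C0} and \eqref{conv}, there is a constant $K$ such that, for each $T$, we have $\osc_M\phi_{\e_i}(t)\le K$ on $[0,T]$ for all large $i$. The constants in Propositions \ref{laplace} and \ref{higher} do not depend on $T$. Hence
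\[
A^{-1}\omega^*\le\omega(t)\le A\omega^*\qquad\text{for all }t\ge0,
\]
and the functions $\phi^\tau(t)=\phi(\tau+t)-e^{\beta t}\sup_M\phi(\tau)$, $\tau\ge0$, are bounded in $C^\alpha(M\times[0,1])$ and in $C^\infty_{loc}((M\setminus D)\times[0,1])$.

Let $\tau_j\to\infty$. After passing to a subsequence, $\phi^{\tau_j}$ converges to some $\psi$, uniformly on $M\times[0,1]$ and smoothly off $D$. Each $\omega_{\psi(t)}$ is a conical K\"ahler metric. Since $F$ is bounded below, Lemma \ref{ding} gives $\int_0^\infty Y(\phi(t))\,dt<\infty$. By Fatou's lemma,
\[
\int_0^1Y(\psi(t))\,dt\le\lim_{j\to\infty}\int_{\tau_j}^{\tau_j+1}Y(\phi(t))\,dt=0 .
\]
The function $\rho_{\psi(t)}$ is continuous on $(M\setminus D)\times[0,1]$, so it vanishes identically. Thus $\omega_{\psi(0)}^n$ is a constant multiple of $e^{-\beta\psi(0)}\mu$. By \eqref{PL}, $\omega_{\psi(0)}$ is a conical K\"ahler-Einstein metric.

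We have shown that every sequence of times tending to infinity has a subsequence along which $\phi(t)-\sup_M\phi(t)$ converges, uniformly on $M$ and smoothly off $D$, to the potential of a conical K\"ahler-Einstein metric. The limit does not depend on the sequence. This follows from Theorem \ref{proper} when $n\ge2$, and is proved in the appendix when $n=1$. Hence the whole flow converges.
\end{proof}

\section*{Appendix: the case $n=1$}

We prove \eqref{J} and the uniqueness of the limit by Aleksandrov reflection, a method applied to the smooth Ricci flow on the sphere in \cite{BSY}.

Here $M=\mathbb P^1$, $D=\{0,\infty\}$ and $G=\mathbb C^*$. Write $z=e^{x+\sqrt{-1}y}$, so that $M\setminus D$ is a flat cylinder on which $G$ acts by translations. Put $u=\phi-\log|s|^2$. Then $\omega=\ddb u$ on the cylinder, and $u-2|x|$ is bounded on finite time intervals. The form $\Omega/|s|^2$ is a constant multiple of $dx\wedge dy$, so the flow reads
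\[
\dot u=\log(u_{xx}+u_{yy})+\beta u+\mathrm{const}.
\]

Say that $u(t)$ satisfies $(R_\lambda)$ if $u(\lambda-r,y,t)\le u(\lambda+r,y,t)$ for all $r\ge0$ and all $y$. \emph{If $(R_\lambda)$ holds at time $\tau$, it holds at all later times.} Indeed, the function
\[
w=e^{-\beta t}\big(u(\lambda-r,y,t)-u(\lambda+r,y,t)\big)
\]
is bounded on finite time intervals and vanishes at $r=0$. It solves $\dot w=\kappa(w_{rr}+w_{yy})$ for some function $\kappa>0$. So for $\delta>0$, the function $w-\delta(r+t-\tau)$ has no positive maximum on $\{r\ge0,\ \tau\le t\le T\}$. Letting $\delta\to0$ gives $w\le0$.

\begin{proof}[Proof of \eqref{J}]
Let $B=\sup|u(0)-2|x||$. Since $u_x(0)\to2$ as $x\to+\infty$, there is $R>0$ with $u_x(0)>0$ for $x\ge R$. Then $u(0)$ satisfies $(R_\lambda)$ for all $\lambda\ge\Lambda:=R+B$. For $r\le\lambda-R$ this follows from monotonicity, and otherwise
\[
u(\lambda+r,y,0)-u(\lambda-r,y,0)\ge4\min(\lambda,r)-2B\ge0 .
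\]
Consequently $u_x\ge0$ for $x\ge\Lambda$ at all times. By symmetry, after enlarging $\Lambda$, we also have $u_x\le0$ for $x\le-\Lambda$.

In dimension one, $J(\omega_\psi)$ is a constant multiple of the Dirichlet integral of $\psi$. Moreover $\nabla(\log|s|^2+2|x|)$ is square integrable on the cylinder. So if $g$ translates $x$ by $a$, then $J(g^*\omega)^{1/2}$ equals a fixed multiple of $\|\nabla(u-2|x-a|)\|_{L^2}$, up to a bounded error. The bound $\inf_gJ(g^*\omega(t))\le C$ thus gives, for each $t$, a number $a$ with
\[
\|\nabla(u-2|x-a|)\|_{L^2}\le C .
\]
If $a>\Lambda$, then $\partial_x(u-2|x-a|)\ge2$ for $\Lambda<x<a$, which forces $a\le C$. Similarly $a\ge-C$. Hence $\|\nabla(u-2|x|)\|_{L^2}\le C$, and this is \eqref{J}.
\end{proof}

\begin{proof}[Uniqueness of the limit]
By Theorem \ref{proper}, the conical K\"ahler-Einstein metrics are the forms $\ddb u_a$, where $u_a=\frac2\beta\log\cosh(\beta(x-a))$. Suppose that $u_a$ and $u_{a'}$ both occur as limits, with $a<a'$, and fix $\lambda\in(a,a')$.

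We have $u_a'>0$ near $\lambda$, and $u_a(\lambda+r)-u_a(\lambda-r)$ is positive and increasing for $r>0$. Along a sequence of times, $u(t)$ converges to $u_a$ up to additive constants, uniformly on the cylinder and in $C^1_{loc}$. So $(R_\lambda)$ holds at one of these times, and hence at all later times. Then $u_{a'}$ satisfies $(R_\lambda)$. This is impossible, because $u_{a'}$ is strictly decreasing near $\lambda$.
\end{proof}

\end{document}
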